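\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CE}{\mathcal E}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{SPARSE RANDOM MATRICES AND\\ UNIFORM BOUNDS ON THE DENSITY OF STATES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Wegner estimate of optimal order for dilute Wigner matrices with an arbitrary pattern of non-zero entries. Suppose that each row of a real symmetric matrix has at most $p$ non-zero entries on average, and that the weights are independent, symmetric and unimodal, with $2+\delta$ moments. After division by $\sqrt p$, the mean eigenvalue density is bounded away from the origin by a constant that depends neither on the dimension, nor on $p\ge1$, nor on the pattern. For Hermitian matrices with independent centred complex Gaussian entries of arbitrary variances, we prove that the mean eigenvalue density at $\lambda$ never exceeds $4/|\lambda|$.

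The real case follows from a count of level crossings and a dimension-free bound for the quadratic form of a sparse matrix. The complex case follows from an identity for the resolvents of minors.
\end{abstract}

\noindent{\it AMS Classification numbers (2020):} 60B20 (primary); 05C80, 82B44, 60G15 (secondary).

\noindent{\it Key words:} sparse random matrices; density of states; Wegner estimate; variance profile.

\section{Introduction}

Let $H$ be a random Hermitian $N\times N$ matrix with eigenvalues $\lambda_1,\dots,\lambda_N$, and put
\[
\sigma(I;H)=N^{-1}\#\{\alpha:\lambda_\alpha\in I\},\qquad I\subset\R .
\]
The density $\rho(\lambda;H)$ of the measure $\E\,\sigma(\cdot\,;H)$, where it exists, is called the density of states. An upper bound on $\rho$ is called a Wegner estimate. It says that
\begin{equation}\label{wegner}
\E\,\#\{\alpha:\lambda_\alpha\in I\}\le CN|I|
\end{equation}
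for intervals $I$ of any length, however small. Wegner \cite{We} proved such a bound for random Schr\"odinger operators in order to exclude a divergence of $\rho$ at the mobility edge. It has since become the standard tool for controlling resonances.

We study \eqref{wegner} for the dilute symmetric matrices
\begin{equation}\label{model}
A(x,y)=A(y,x)=\frac1{\sqrt p}\,a(x,y)\,d(x,y),\qquad 1\le x\le y\le N .
\end{equation}
All the variables $a(x,y)$, $d(x,y)$ with $x\le y$ are independent, $d(x,y)\in\{0,1\}$, and
\begin{equation}\label{pattern}
\Prob\{d(x,y)=1\}=p_{xy}=p_{yx},\qquad \max_x\sum_y p_{xy}\le p,\qquad p\ge1 .
\end{equation}
The choice $p_{xy}=p/N$ gives the usual dilute Wigner ensemble. Other choices give band matrices, percolation models, and random weights on any fixed graph of degree at most $p$.

For $p_{xy}=p/N$, Khorunzhy \cite{Kh} regarded \eqref{model} as an interpolation between random Schr\"odinger operators and Wigner matrices. He showed that $\log N$ is the critical order of $p$ for the norm of $A$ to stay bounded. The sharp form of this transition was found in \cite{BBK,ADK,TY}. We ask whether the density of states stays bounded along the whole interpolation, and whether the answer depends on the geometry of the pattern.

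The answer is known at the two ends. On a lattice of fixed degree, Wegner's argument uses the diagonal entries. Klopp and Nakamura \cite{KN} treated purely off-diagonal disorder away from $\lambda=0$. These arguments rest on the regularity of individual entries. Since the entries of $A$ have size $p^{-1/2}$, the constants they give grow as a power of $p$. At the other end, \eqref{wegner} was proved in the bulk for Wigner matrices with smooth entry laws by Erd\H os, Schlein and Yau \cite{ESY}, and by Maltsev and Schlein \cite{MS}. Disertori, Pinson and Spencer \cite{DPS} proved it, with much finer information, for Gaussian band matrices with a special covariance. The results closest to ours are those of Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS} and of Peled, Schenker, Shamis and Sodin \cite{PSSS}. They give \eqref{wegner} with an absolute constant for any fixed matrix plus independent GOE or GUE diagonal blocks, and hence for Gaussian band matrices. Their method needs the pattern to contain complete blocks.

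Sparse patterns without such blocks have been studied through local semicircle laws \cite{EKYY,HKM}. These need the degree to grow with $N$, and they stop above the scale $1/N$. Recently, Bourgade, Cipolloni, Henheik, Huang and Knowles \cite{BCHHK} reached the microscopic scale for Erd\H os--R\'enyi graphs with any $p\to\infty$, after averaging over the energy. In this paper we prove \eqref{wegner} near every fixed $\lambda\ne0$, on all scales, uniformly in $N$, $p$ and $\{p_{xy}\}$.

\section{Main results and scheme of the proof}

A real random variable is {\it symmetric unimodal} if its law consists of a possible atom at zero and an even density that is non-increasing on $(0,\infty)$. Centred Gaussian, uniform, Laplace and Student variables are examples.

\begin{theorem}\label{t1}
Let $A$ be given by \eqref{model} and \eqref{pattern}. Suppose that the $a(x,y)$ are symmetric unimodal and that $\E|a(x,y)|^{2+\delta}\le V$ for some $\delta>0$. Then $\E\,\sigma(\cdot\,;A)$ is absolutely continuous on $\R\setminus\{0\}$, and
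\begin{equation}\label{main1}
\rho(\lambda;A)\le \frac{C}{|\lambda|}\bigl(1+|\lambda|^{-\gamma}\bigr),\qquad \gamma=16+24/\delta ,
\end{equation}
where $C$ depends only on $\delta$ and $V$.
\end{theorem}

For complex Gaussian entries no normalization is needed, and the constant is explicit. A standard complex Gaussian variable has density $\pi^{-1}\exp(-|z|^2)$.

\begin{theorem}\label{t2}
Let $H$ be a Hermitian matrix with independent entries on and above the diagonal. Suppose that the diagonal entries are centred real Gaussian and that $H(x,y)=\sqrt{s_{xy}}\,g_{xy}$ for $x<y$, with $g_{xy}$ standard complex Gaussian. Then, whatever the variances of the entries, $\E\,\sigma(\cdot\,;H)$ is absolutely continuous on $\R\setminus\{0\}$, and
\begin{equation}\label{main2}
\rho(\lambda;H)\le\frac4{|\lambda|}.
\end{equation}
\end{theorem}

For real matrices with arbitrary variances we lose a very slowly growing factor. Let $\log^*N$ be the number of times the logarithm must be applied to $N$ to obtain a number at most $1$.

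\begin{theorem}\label{t3}
Let $H$ be real symmetric with independent symmetric unimodal entries on and above the diagonal, and let $\sum_y\E H(x,y)^2\le1$ for all $x$. Then $\E\,\sigma(\cdot\,;H)$ is absolutely continuous on $\R\setminus\{0\}$, and with an absolute constant $C$,
\[
\rho(\lambda;H)\le \frac{C(1+\log^*N)^{12}}{|\lambda|}\bigl(1+|\lambda|^{-12}\bigr).
\]
\end{theorem}

\noindent{\it Remarks.}

1. The order $N|I|$ in \eqref{wegner} is optimal, as the semicircle law shows. The bound \eqref{main2} is optimal at every $\lambda$, up to the constant. Indeed, for $N=2$, zero diagonal and $s_{12}=\lambda^2$, one has $|\lambda|\rho(\lambda)=\exp(-1)$.

2. The origin has to be excluded, because isolated vertices and unbalanced bipartite patterns produce an atom there. Some regularity of the weights is also necessary: for $a(x,y)=\pm1$ the measure $\E\,\sigma$ is purely atomic.

3. For fixed $\lambda\ne0$, Theorem \ref{t1} gives
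\[
\Prob\{\|(A-\lambda)^{-1}\|\ge tN\}\le C(\lambda,\delta,V)/t,\qquad t>0 .
\]

4. The bounds \eqref{main1} and \eqref{main2} pass to weak limits. For instance, the limiting laws obtained with $p$ fixed and $N\to\infty$ have densities away from zero that are bounded uniformly in $p$. By conditioning, \eqref{main2} also holds when the variances are random and independent of the Gaussian variables. It therefore covers every such dilution of a complex Gaussian matrix.

\medskip
The proofs of Theorems \ref{t1} and \ref{t3} are organized around one functional. If $s_{xy}$ is the squared size of the entry $(x,y)$, it is essentially
\begin{equation}\label{functional}
\sum_x|v_x|\Bigl(\sum_y s_{xy}v_y^2\Bigr)^{1/2},\qquad v\in\R^N .
\end{equation}
It enters in three ways.

(i) At an eigenvector, \eqref{functional} is the total speed of the eigenvalue when the rows are randomized one at a time. One row can push only a bounded number of eigenvalues through a given level. Hence the product of density and speed is bounded (Section 3). The rotation we use is adapted from Kane's proof \cite{Ka} of his bound for the Gaussian surface area of polynomial threshold functions.

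(ii) Outside a small set of vertices, \eqref{functional} dominates the quadratic form of the matrix up to an error $\vep|v|^2$. Thus an eigenvalue away from zero cannot be slow. We start from van Handel's Gaussian comparison \cite{vH} and apply it on the cube instead of the sphere. A packing argument then removes all dependence on $N$ (Section 4).

(iii) The discarded vertices depend on the matrix, so they are correlated with the rare event that an eigenvalue lies in $I$. Projection onto a convex set replaces them by weights, each of which is independent of the entry it multiplies (end of Section 4).

We combine these facts in Section 5. Theorem \ref{t2} has a separate and shorter proof, given in Sections 6 and 7. Section 8 discusses the results and their limits.

Below, $|v|$ is the Euclidean norm, $|I|$ is the Lebesgue measure, and $C,c$ are positive absolute constants that may change from line to line. We use the following form of Chernoff's inequality. If the $\xi_i\in[0,1/M]$ are independent and $\sum\E\xi_i\le b$, then
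\begin{equation}\label{chernoff}
\Prob\Bigl\{\sum\xi_i>2b\Bigr\}\le\exp(-Mb/4).
\end{equation}
It follows from $\E\exp(M\xi_i)\le1+\frac74M\,\E\xi_i$.

\section{Motion of eigenvalues and level crossings}

For an unordered pair $e=\{x,y\}$, with $x=y$ allowed, let $J_e$ be the matrix with ones at $(x,y)$ and $(y,x)$ and zeros elsewhere. In this section
\begin{equation}\label{uniform}
H=\sum_e r_eu_eJ_e ,
\end{equation}
where the numbers $r_e\ge0$ are fixed and the $u_e$ are independent and uniform on $[-1,1]$. We fix a measurable choice of an orthonormal eigenbasis $\psi_\alpha$ as a function of $H$. For a set $\CE$ of off-diagonal pairs, define
\begin{equation}\label{phi}
\Phi_\CE(u,v)=\sum_x|v_x|\Bigl(\sum_{y:\{x,y\}\in\CE}r_{xy}^2(1-u_{xy}^2)\,v_y^2\Bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{cross}
Let $I\subset\R$ be a Borel set. If $\omega\ge0$ is a function of $u$ that does not depend on $u_e$, then
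\begin{equation}\label{entry}
\E\Bigl[\omega\sum_{\alpha:\lambda_\alpha\in I}r_e|\la\psi_\alpha,J_e\psi_\alpha\ra|\Bigr]\le|I|\,\E\omega .
\end{equation}
Moreover, for every $\CE$,
\begin{equation}\label{row}
\E\sum_{\alpha:\lambda_\alpha\in I}\Phi_\CE(u,\psi_\alpha)\le N|I| .
\end{equation}
\end{proposition}

\noindent{\it Proof.} Let $H(t)$ be a real-analytic family of symmetric matrices, considered on a bounded interval. Suppose that for each $\lambda$ the function $t\mapsto\det(H(t)-\lambda)$ either vanishes identically or has at most $m$ zeros there, counted with multiplicity. We claim that
\begin{equation}\label{area}
\int\sum_{\alpha:\lambda_\alpha(t)\in I}|\la\psi_\alpha(t),H'(t)\psi_\alpha(t)\ra|\,dt\le m|I| .
\end{equation}
By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, the eigenvalues and eigenvectors can be arranged in analytic branches. For all but a discrete set of $t$, branches of eigenvalues that meet at $t$ are identical. At such $t$, the compression of $H'(t)$ to the eigenspace of $\lambda_\alpha(t)$ is the scalar $\lambda_\alpha'(t)$. So the integrand equals $\sum_\alpha\one_I(\lambda_\alpha)|\lambda'_\alpha|$ almost everywhere, whichever eigenbasis is used. Its integral is
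\[
\int_I\#\{(\alpha,t):\lambda_\alpha(t)=\lambda\}\,d\lambda .
\]
Apart from the finitely many values taken by constant branches, this count is at most $m$. This proves \eqref{area}.

To obtain \eqref{entry}, fix the other coordinates and take $t=u_e$. The determinant has degree at most $2$ in $t$, and the density of $u_e$ is $1/2$.

To obtain \eqref{row}, realize $u_e$ as the first coordinate of a uniform point on the unit sphere in $\R^3$, independently for each $e$. Let $u'_e$ be the second coordinate. Fix $x$, and define $H(t)$ by replacing $u_{xy}$ with $u_{xy}\cos t+u'_{xy}\sin t$ for all $y\ne x$. The law of the pair $(H(t),H'(t))$ does not depend on $t$. The determinant of $H(t)-\lambda$ has degree at most $2$ in the entries of row $x$. It is therefore a trigonometric polynomial of degree at most $2$, and \eqref{area} holds on $[0,2\pi)$ with $m=4$. Taking expectations gives
\begin{equation}\label{rot}
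\E\sum_{\alpha:\lambda_\alpha\in I}|\psi_\alpha(x)|\,|\zeta_\alpha|\le\frac{|I|}\pi,\qquad
\zeta_\alpha=\sum_{y\ne x}r_{xy}u'_{xy}\psi_\alpha(y).
\end{equation}
Given $u$, we have $u'_e=(1-u_e^2)^{1/2}\cos\vartheta_e$ with independent uniform angles $\vartheta_e$. Hence $\E[\zeta_\alpha^4|u]\le3\E[\zeta_\alpha^2|u]^2$, and H\"older's inequality gives
\[
\E\bigl[|\zeta_\alpha|\,\big|\,u\bigr]\ge\bigl(\tfrac13\E[\zeta_\alpha^2|u]\bigr)^{1/2}
=\Bigl(\frac16\sum_{y\ne x}r_{xy}^2(1-u_{xy}^2)\psi_\alpha(y)^2\Bigr)^{1/2}.
\]
Insert this in \eqref{rot}, use $\sqrt6<\pi$, and sum over $x$. $\Box$

\section{Quadratic forms of sparse matrices}

Let $\CE$ be a set of off-diagonal pairs, viewed as the edges of a graph. Put $s_{xy}=r_{xy}^2$ for $\{x,y\}\in\CE$ and $s_{xy}=0$ otherwise. For $M,D\ge1$, we call $\CE$ {\it $(M,D)$-regular} if every vertex has degree at most $D$ and
\[
s_{xy}\le1/M,\qquad\sum_ys_{xy}\le1\qquad\text{for all }x,y .
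\]
Throughout this section $\CE$ is $(M,D)$-regular and $u$ is uniform on $[-1,1]^\CE$. We write
\[
X=X(u)=\sum_{e\in\CE}r_eu_eJ_e,\qquad\Phi=\Phi_\CE,\qquad\|v\|_x^2=\sum_ys_{xy}v_y^2 .
\]
Note that $\Phi(0,v)=\sum_x|v_x|\,\|v\|_x$.

\begin{theorem}\label{form}
For each $\vep\in(0,1/2]$ there are a number $L\le C\vep^{-2}$ and a random set $B$ of vertices such that
\begin{equation}\label{sizeB}
\E\,\#B\le CN(D/\vep)^6\exp(-c\vep^3\sqrt M)
\end{equation}
and, for every $v\in\R^N$ vanishing on $B$,
\begin{equation}\label{dom}
|\la v,X(u)v\ra|\le\vep|v|^2+L\,\Phi(u,v).
\end{equation}
\end{theorem}

We first prove a version for bounded vectors, with an additive error.

\begin{lemma}\label{cube}
There is an absolute constant $C_0$ with the following property. For $\eta\in(0,1/2]$, put $L_0=C_0\eta^{-1/2}$ and
\[
\Psi(u)=\max_{v\in[-1,1]^N}\bigl\{\la v,X(u)v\ra-\eta|v|^2-L_0\Phi(0,v)\bigr\}.
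\]
Then $\E\Psi(u)\le CN\eta^{-1}\exp(-c\eta^2\sqrt M)$.
\end{lemma}

\noindent{\it Proof.} The function $\Psi$ is convex on $\R^\CE$. Each $u_e$ is a conditional expectation of a symmetric random sign, and such a sign is a conditional expectation of $\sqrt{\pi/2}$ times a standard normal variable. By Jensen's inequality we may replace $X$ by $W=\sqrt{\pi/2}\sum_{e\in\CE}r_eg_eJ_e$, with independent standard normal $g_e$.

We now use van Handel's estimate of the increments \cite[Section 4]{vH}, and include its proof. Let $S=(s_{xy})$, $\xi_x(v)=v_x\|v\|_x$ and $\Delta_x=v_x^2-w_x^2$. Since
\[
2(v_xv_y-w_xw_y)=(v-w)_x(v+w)_y+(v+w)_x(v-w)_y,
\]
we have
\begin{align*}
\sum_{x,y}s_{xy}(v_xv_y-w_xw_y)^2&\le\sum_x(v_x-w_x)^2(\|v\|_x+\|w\|_x)^2\\
&\le2|\xi(v)-\xi(w)|^2+2\sum_x(v_x\|w\|_x-w_x\|v\|_x)^2\\
&=4|\xi(v)-\xi(w)|^2-2\la\Delta,S\Delta\ra .
\end{align*}
The variance of $\la v,Wv\ra-\la w,Ww\ra$ is $\pi$ times the left side. It is therefore at most the variance of $Z_v-Z_w$, where
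\[
Z_v=4\sum_xg_x\xi_x(v)+3\sum_xY_xv_x^2 .
\]
Here the $g_x$ are independent standard normal variables, and $Y$ is an independent centred Gaussian vector with covariance $(S^2)^{1/2}$. In particular,
\[
\E Y_x^2\le\Bigl(\sum_ys_{xy}^2\Bigr)^{1/2}\le M^{-1/2}.
\]

The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that, of two almost surely bounded Gaussian processes with the same mean function, the one with larger increments in $L^2$ has the larger expected supremum. So we may replace $\la v,Wv\ra$ by $Z_v$. Put $t_x=(4|g_x|-L_0)_+$ and $T_y=\sum_xs_{xy}t_x^2$. From
\[
4g_x\xi_x(v)-L_0|\xi_x(v)|\le t_x|v_x|\,\|v\|_x\le\frac\eta2v_x^2+\frac{t_x^2}{2\eta}\|v\|_x^2
\]
and $v_y^2\le1$, we obtain
\begin{equation}\label{two}
\E\Psi\le\sum_y\E\Bigl(3Y_y-\frac\eta4\Bigr)_++\frac1{2\eta}\sum_y\E\Bigl(T_y-\frac{\eta^2}2\Bigr)_+ .
\end{equation}
Each term of the first sum is at most $3\exp(-\eta^2\sqrt M/288)$. For the second sum, note that $t_x^2/64\le g_x^2/4$ and that $t_x=0$ unless $|g_x|>L_0/4$. Thus, for $C_0$ large,
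\[
\E\exp(t_x^2/64)\le1+CL_0^{-4}\le1+\eta^2/256 .
\]
Since $Ms_{xy}\le1$, Jensen's inequality gives $\E\exp(MT_y/64)\le\exp(M\eta^2/256)$. Using $z_+\le(64/M)\exp(Mz/64)$, we find $\E(T_y-\eta^2/2)_+\le64\exp(-M\eta^2/256)$. The lemma follows from \eqref{two}. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{form}.} Put $\eta=\vep/(8+5C_0)$ and $\Lambda=\sqrt D/\eta$.

{\it Step 1: flat vectors.} Call $v$ flat if each $|v_x|$ is zero or lies in $[\Lambda^{-2},1]$. Call a flat vector bad if
\[
\la v,Xv\ra\ge2\eta|v|^2+L_0\Phi(0,v).
\]
The zero vector is bad. Choose a bad vector $v$ whose support $U$ has the largest possible size. Then $\eta\Lambda^{-4}\#U\le\eta|v|^2\le\Psi(u)$. Let $B_+$ consist of $U$ and its neighbours, so that
\[
\#B_+\le2D^3\eta^{-5}\Psi(u).
\]
No non-zero bad vector $w$ vanishes on $B_+$. Otherwise $v$ and $w$ would have disjoint, non-adjacent supports. All three terms in the definition are additive for such vectors, so $v+w$ would be bad and have a larger support.

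Define $B_-$ in the same way for $-X$, which has the same law as $X$. By homogeneity,
\begin{equation}\label{flat}
|\la w,Xw\ra|\le2\eta|w|^2+L_0\Phi(0,w)
\end{equation}
whenever $w$ is a multiple of a flat vector and vanishes on $B_+\cup B_-$.

{\it Step 2: all vectors.} Let $v$ vanish on $B_+\cup B_-$. For each integer $n$, let $v^n$ be its restriction to $\{x:\Lambda^n\le|v_x|<\Lambda^{n+1}\}$. Then
\[
\la v,Xv\ra=\sum_n\Bigl[\la v^n+v^{n+1},X(v^n+v^{n+1})\ra-\la v^n,Xv^n\ra\Bigr]+\sum_{|n-m|\ge2}\la v^n,Xv^m\ra .
\]
Inequality \eqref{flat} applies to every vector in the first sum. Each vertex lies in at most three of their supports, and restriction decreases $\|\cdot\|_x$. So the first sum has modulus at most $6\eta|v|^2+3L_0\Phi(0,v)$. In the second sum, the two coordinates in each product differ by a factor of at least $\Lambda$. Also $\sum_y|X(x,y)|\le\sqrt D$. So the second sum has modulus at most $2\sqrt D\Lambda^{-1}|v|^2=2\eta|v|^2$. Hence
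\begin{equation}\label{all}
|\la v,Xv\ra|\le8\eta|v|^2+3L_0\Phi(0,v).
\end{equation}

{\it Step 3: from $\Phi(0,v)$ to $\Phi(u,v)$.} Put $s'_{xy}=s_{xy}\one\{|u_{xy}|>1-\eta^3\}$, and let $B_0=\{x:\sum_ys'_{xy}>2\eta^3\}$. By \eqref{chernoff}, $\E\,\#B_0\le N\exp(-M\eta^3/4)$. We have $s_{xy}\le\eta^{-3}s_{xy}(1-u_{xy}^2)+s'_{xy}$. If $v$ vanishes on $B_0$, the Cauchy--Schwarz inequality gives
\[
\Phi(0,v)\le\eta^{-3/2}\Phi(u,v)+|v|\Bigl(\sum_{x,y}s'_{xy}v_y^2\Bigr)^{1/2}
\le\eta^{-3/2}\Phi(u,v)+\sqrt2\,\eta^{3/2}|v|^2 .
\]
Together with \eqref{all}, this proves \eqref{dom} for $B=B_+\cup B_-\cup B_0$ and $L=3C_0\eta^{-2}$. Lemma \ref{cube} gives \eqref{sizeB}. $\Box$

\medskip
Theorem \ref{form} cannot yet be combined with \eqref{entry}, because $B$ depends on all the entries. The next statement removes this obstacle.

\begin{proposition}\label{weights}
For each $\vep\in(0,1/2]$ there are functions $\omega_e(u)\ge0$, $e\in\CE$, such that $\omega_e$ does not depend on $u_e$,
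\begin{equation}\label{sumw}
\sum_{e\in\CE}\E\omega_e\le CN(D/\vep)^2\exp(-c\vep^3\sqrt M),
\end{equation}
and, for all $v\in\R^N$,
\begin{equation}\label{domw}
|\la v,X(u)v\ra|\le\vep|v|^2+\frac C{\vep^2}\Bigl(\Phi(u,v)+\sum_{e\in\CE}\omega_er_e|\la v,J_ev\ra|\Bigr).
\end{equation}
\end{proposition}

\noindent{\it Proof.} Let $\mathcal K$ be the set of $u\in[-1,1]^\CE$ for which \eqref{dom} holds for all $v\in\R^N$. It is closed and contains $0$. It is convex, because $\Phi(u,v)$ is concave in $u$. Let $u^*$ be the point of $\mathcal K$ nearest to $u$.

Obtain $\tilde u$ from $u$ by setting to zero the coordinates of all edges that meet $B$. If $\tilde v$ is the restriction of $v$ to the complement of $B$, then
\[
\la v,X(\tilde u)v\ra=\la\tilde v,X(u)\tilde v\ra,\qquad\Phi(u,\tilde v)\le\Phi(\tilde u,v).
\]
So $\tilde u\in\mathcal K$, and $|u-u^*|^2\le D\,\#B$.

Let $m_e\le2$ be the maximum of $|u_e-u_e^*|$ as $u_e$ runs over $[-1,1]$ with the other coordinates fixed. Put $\omega_e=\sqrt{2m_e}$. Both $|u_e-u_e^*|$ and $|u_e^2-(u_e^*)^2|^{1/2}$ are at most $\omega_e$. Consequently both
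\[
|\la v,(X(u)-X(u^*))v\ra|\qquad\text{and}\qquad\Phi(u^*,v)-\Phi(u,v)
\]
are at most $\sum_e\omega_er_e|\la v,J_ev\ra|$. Since $u^*\in\mathcal K$, this gives \eqref{domw}.

The map $u\mapsto u-u^*$ is $1$-Lipschitz, as it is for any closed convex set. Hence $|u_e-u_e^*|\ge m_e/2$ for all $u_e$ in some subinterval of $[-1,1]$ of length $m_e/2$. It follows that $\E m_e^3\le16\,\E(u_e-u_e^*)^2$. By H\"older's inequality,
\[
\sum_e\E m_e^{1/2}\le(ND)^{5/6}\bigl(16D\,\E\,\#B\bigr)^{1/6}.
\]
Now \eqref{sumw} follows from \eqref{sizeB}. $\Box$

\section{Proof of Theorems \ref{t1} and \ref{t3}}

Consider first the matrix \eqref{uniform} with $r$ fixed. Suppose that the pairs with $r_e>0$ are divided into sets $\CE_0,\CE_1,\dots,\CE_K$, where $\CE_k$ is $(M_k,D_k)$-regular for $k\ge1$ and $\CE_0$ is arbitrary. Let $I\subset\{|\lambda|\ge2K\vep\}$, with $\vep\le1/2$.

Split $\lambda_\alpha=\la\psi_\alpha,H\psi_\alpha\ra$ according to these sets, and apply \eqref{domw} to each $\CE_k$ with $k\ge1$. For $\lambda_\alpha\in I$ the total error $K\vep$ is at most $|\lambda_\alpha|/2$, so
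\[
\frac{|\lambda_\alpha|}2\le\sum_{e\in\CE_0}r_e|\la\psi_\alpha,J_e\psi_\alpha\ra|
+\frac C{\vep^2}\sum_{k=1}^K\Bigl(\Phi_{\CE_k}(u,\psi_\alpha)+\sum_{e\in\CE_k}\omega_er_e|\la\psi_\alpha,J_e\psi_\alpha\ra|\Bigr).
\]
Sum over $\lambda_\alpha\in I$, and use Proposition \ref{cross} and \eqref{sumw}. We obtain
\begin{equation}\label{master}
\E\int_I|\lambda|\,\sigma(d\lambda;H)\le|I|\Bigl[\frac{2\,\#\CE_0}N+\frac C{\vep^2}\sum_{k=1}^K\Bigl(1+\frac{D_k^2}{\vep^2}\exp(-c\vep^3\sqrt{M_k})\Bigr)\Bigr].
\end{equation}

By Khinchin's theorem \cite[Section V.9]{Fe}, a symmetric unimodal variable $a$ has the law of $Ru$, where $R\ge0$ and $u$ are independent and $u$ is uniform on $[-1,1]$. In this case $\E R^q=(q+1)\E|a|^q$. The matrices of both theorems thus have the form \eqref{uniform}, with independent random $r_e$ that are independent of $u$. We choose the sets $\CE_k$ as functions of $r$, apply \eqref{master} conditionally on $r$, and average. In both proofs $I\subset\{|\lambda|\ge\lambda_0\}$, with $0<\lambda_0\le1$.

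\medskip
\noindent{\it Proof of Theorem \ref{t1}.} After multiplying $A$ by a constant depending on $\delta$ and $V$, we may assume that
\[
r_e=R_ed_e/\sqrt{2p},\qquad\E R_e^{2+\delta}\le1 .
\]
Put $M=p^{\delta/(2+\delta)}$. Call a pair with $r_e>0$ large if $R_e^{2+\delta}>p$. By Markov's inequality and \eqref{pattern}, the expected number of large pairs is at most $N$. All other pairs satisfy $r_e^2\le1/M$.

Let $n_x=\sum_yd(x,y)$. Call $x$ overloaded if $n_x>2p$, or if the sum of $r_{xy}^2$ over the pairs at $x$ that are not large exceeds $1$. This sum has mean at most $1/2$. By \eqref{chernoff}, $x$ is overloaded with probability at most $2\exp(-M/8)$.

Put into $\CE_0$ the diagonal pairs, the large pairs, and the pairs that meet an overloaded vertex, always among those with $r_e>0$. Since $\E n_x^2\le2p^2$, the Cauchy--Schwarz inequality gives
\[
\E\,\#\CE_0\le2N+2Np\exp(-M/16)\le C(\delta)N .
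\]
The remaining pairs form an $(M,2p)$-regular set $\CE_1$. Take $K=1$ and $\vep=\lambda_0/2$. Since $p^2=(\sqrt M)^{4+8/\delta}$,
\[
p^2\exp(-c\vep^3\sqrt M)\le C(\delta)\,\vep^{-12-24/\delta}.
\]
The mean of the bracket in \eqref{master} is thus at most $C(\delta)\lambda_0^{-\gamma}$. As $I$ and $\lambda_0$ are arbitrary, this proves absolute continuity and \eqref{main1}. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{t3}.} After dividing $H$ by $\sqrt6$, we have $\sum_y\E r_{xy}^2\le1/2$. Put
\[
\ell=1+\log^*N,\qquad\vep=\frac{\lambda_0}{2\ell},\qquad M_1=C_1\vep^{-12},\qquad M_{k+1}=\exp(M_k^{1/4}),
\]
where $C_1\ge8^8$ is a large absolute constant. Let $K\ge1$ be the least integer with $M_{K+1}\ge N$. Since $M_{k+1}^{1/8}\ge\exp(M_k^{1/8})$, we have $K\le\ell$.

Put into $\CE_0$ the diagonal pairs and those with $r_e^2>1/M_1$. Their expected number is at most $(1+M_1)N$. Assign each remaining pair to class $k<K$ if $1/M_{k+1}<r_e^2\le1/M_k$, and to class $K$ if $0<r_e^2\le1/M_K$.

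Let $S_{k,x}$ be the sum of $r_e^2$ over the pairs of class $k$ at $x$. The number of these pairs is at most $M_{k+1}\max(1,S_{k,x})$. If $S_{k,x}>1$, move them to $\CE_0$. Since $\E S_{k,x}^2\le1$, inequality \eqref{chernoff} shows that the expected number moved for given $k$ and $x$ is at most
\[
M_{k+1}\,\E\bigl[S_{k,x}\one\{S_{k,x}>1\}\bigr]\le\exp(M_k^{1/4}-M_k/16)\le1 .
\]
What remains of class $k$ is an $(M_k,M_{k+1})$-regular set $\CE_k$. If $C_1$ is large enough, then $c\vep^3M_k^{1/4}\ge2$, and so $M_{k+1}^2\exp(-c\vep^3\sqrt{M_k})\le1$. The mean of the bracket in \eqref{master} is at most
\[
C(M_1+K\vep^{-4})\le C\vep^{-12}\le C(\ell/\lambda_0)^{12}.
\]
This proves the theorem. $\Box$

\section{Minors and Gaussian quadratic forms}

We turn to the complex case. Let $H$ be a Hermitian matrix that has no eigenvalue in common with any of its principal minors $H^{(x)}$ of order $N-1$. Its eigenvalues are then simple, and its eigenvectors have no zero coordinate.

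Let $s_{xy}=s_{yx}>0$ be given for $x\ne y$, and let $T_x$ be the diagonal matrix with entries $\sqrt{s_{xy}}$, $y\ne x$. Write the column $(H(y,x))_{y\ne x}$ as $T_xg_x$, and denote the coordinate vectors by $\vec e_x$. For real $\lambda$, define
\[
\Gamma_x(\lambda)=(H^{(x)}-\lambda)^{-1},\qquad B_x(\lambda)=T_x\Gamma_xT_x,\qquad\tau_x(\lambda)=\Tr B_x .
\]
Put $\theta_1=0$, and for $x\ne1$ put
\[
\theta_x(\lambda)=\re\frac{q_x^*B_xg_x}{q_x^*g_x},\qquad q_x=T_x\Gamma_x\vec e_1\ne0 .
\]

\begin{proposition}\label{identity}
If $H\psi=\lambda\psi$ with $\psi\ne0$, then
\begin{equation}\label{id}
\sum_x|\psi_x|^2\bigl(\tau_x(\lambda)-2\theta_x(\lambda)\bigr)=0 .
\end{equation}
\end{proposition}

\noindent{\it Proof.} Extend $\Gamma_x$ by zeros in row and column $x$. For $y\ne x$, the vector $(H-\lambda)\Gamma_x\vec e_y$ agrees with $\vec e_y$ outside the coordinate $x$ and is orthogonal to $\psi$. Therefore
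\[
(H-\lambda)\,\bar\psi_x\Gamma_x\vec e_y=\bar\psi_x\vec e_y-\bar\psi_y\vec e_x .
\]
The right side is antisymmetric in $x$ and $y$. So $w=\bar\psi_x\Gamma_x\vec e_y+\bar\psi_y\Gamma_y\vec e_x$ lies in the kernel of $H-\lambda$, and $w_y/\psi_y=w_1/\psi_1$. Multiplying this equality by $\psi_x\psi_y$ gives
\[
|\psi_x|^2\Gamma_x(y,y)=|\psi_x|^2\Gamma_x(1,y)\frac{\psi_y}{\psi_1}+|\psi_y|^2\Gamma_y(1,x)\frac{\psi_x}{\psi_1}.
\]
Multiply by $s_{xy}$ and sum over $x\ne y$. By symmetry, and because $\Gamma_1(1,y)=0$,
\[
\sum_x|\psi_x|^2\tau_x=2\sum_{x\ne1}|\psi_x|^2\sum_{y\ne x}\Gamma_x(1,y)\,s_{xy}\,\frac{\psi_y}{\psi_1}.
\]
The eigenvalue equation gives $\psi_y=-\psi_x(\Gamma_xT_xg_x)_y$ for $y\ne x$. Hence $q_x^*g_x=-\psi_1/\psi_x\ne0$, and the inner sum equals $q_x^*B_xg_x/q_x^*g_x$. Taking real parts proves \eqref{id}. $\Box$

\begin{lemma}\label{gauss}
Let $g$ have independent standard complex Gaussian coordinates. Let $B$ be a fixed Hermitian matrix, $q\ne0$ a fixed vector, and $Y=g^*Bg$. Let $f$ be a normal density on $\R$, with any mean and variance. Then
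\begin{equation}\label{ab}
\bigl|\E[(Y-\Tr B)f(Y)]\bigr|\le1+\frac1\pi,\qquad
\E\Bigl[f(Y)\Bigl|\re\frac{q^*Bg}{q^*g}\Bigr|\Bigr]\le1 .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Diagonalize $B$ and write $Y=\sum_kb_k\xi_k$. Here the $\xi_k$ are independent exponential variables of mean $1$, and $|b_1|=\max_k|b_k|$. The first expectation is $\sum_kb_k\E[(\xi_k-1)f(Y)]$. In the term $k=1$, integrate first over $\xi_1$. Since $|t-1|\exp(-t)\le1$ for $t\ge0$ and $\int f=1$, this term has modulus at most $1$.

For the other terms, write $f(y)=(2\pi)^{-1}\int\hat f(t)\exp(ity)\,dt$, where $|\hat f|\le1$. Put $\Pi(t)=\prod_{j\ge2}(1+b_j^2t^2)^{-1/2}$. For $k\ge2$,
\[
\bigl|b_k\E[(\xi_k-1)\exp(itY)]\bigr|=\frac{b_k^2|t|}{1+b_k^2t^2}\prod_{j\ne k}(1+b_j^2t^2)^{-1/2}
\le\frac{b_k^2|t|}{1+b_k^2t^2}\,\Pi(t),
\]
because $|b_1|\ge|b_k|$. The right sides add up to $|\Pi'(t)|$, whose integral over $\R$ is at most $2$. These terms thus contribute at most $1/\pi$.

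For the second inequality, take $|q|=1$ and condition on the component of $g$ orthogonal to $q$. Write $q^*g=t\exp(i\vartheta)$ with $t\in\R$ and $0\le\vartheta<\pi$. This variable has the law $\pi^{-1}\exp(-t^2)|t|\,dt\,d\vartheta$. For fixed $\vartheta$, $Y$ is a polynomial in $t$ of degree at most $2$, and
\[
\re\frac{q^*Bg}{q^*g}=\frac1{2t}\frac{\partial Y}{\partial t}.
\]
The factor $|t|$ cancels, and the conditional expectation is at most
\[
\frac1{2\pi}\int_0^\pi d\vartheta\int_\R f(Y)\Bigl|\frac{\partial Y}{\partial t}\Bigr|\,dt .
\]
The inner integral is at most $2$, since $Y$ has at most two intervals of monotonicity. $\Box$

\section{Proof of Theorem \ref{t2}}

The bound \eqref{main2} is preserved under weak limits, so we may assume that all variances are positive. Then $H$ has a density and almost surely satisfies the assumption of Section 6. The vector $g_x$ is standard complex Gaussian and independent of $H^{(x)}$. Let $f_x$ be the density of $H(x,x)$, and put $Y_x(\lambda)=g_x^*B_x(\lambda)g_x$.

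We average over one diagonal entry, as in \cite{We}. By the Schur complement formula, the eigenvalues of $H$ are the solutions of
\[
\lambda+Y_x(\lambda)=H(x,x).
\]
At $\lambda_\alpha$, the derivative of the left side is $1+|\Gamma_xT_xg_x|^2=|\psi_\alpha(x)|^{-2}$. Changing variables from $H(x,x)$ to $\lambda$ gives
\begin{equation}\label{aver}
\E\sum_{\alpha:\lambda_\alpha\in I}|\psi_\alpha(x)|^2F(\lambda_\alpha)=\int_I\E\bigl[f_x(\lambda+Y_x(\lambda))F(\lambda)\bigr]\,d\lambda .
\end{equation}
Here $F$ may depend on all entries except $H(x,x)$, and we require either $F\ge0$ or absolute convergence. Taking $F=1$ and summing over $x$, we obtain
\[
N\rho(\lambda;H)=\sum_x\E f_x(\lambda+Y_x).
\]

Now write
\begin{equation}\label{split}
\lambda=(\lambda+Y_x)-(Y_x-\tau_x)-2\theta_x-(\tau_x-2\theta_x),
\end{equation}
multiply by $f_x(\lambda+Y_x)$, and average over $g_x$ with $H^{(x)}$ fixed. The first term contributes at most $\sup_t|t|f_x(t)<1/4$ in modulus. Since $B_x$ and $q_x$ depend only on $H^{(x)}$ and $\lambda$, Lemma \ref{gauss} bounds the second and third contributions by $1+1/\pi$ and $2$.

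These bounds also show that
\[
|\tau_x|\,\E\bigl[f_x(\lambda+Y_x)\,\big|\,H^{(x)}\bigr]\le2+|\lambda|\sup f_x .
\]
Together with the second inequality in \eqref{ab}, this gives absolute convergence in \eqref{aver} for $F=\tau_x-2\theta_x$ and bounded $I$. Sum \eqref{aver} over $x$ with this $F$. By Proposition \ref{identity} the left side vanishes, so
\[
\sum_x\E\bigl[f_x(\lambda+Y_x)(\tau_x-2\theta_x)\bigr]=0\qquad\text{for almost every }\lambda .
\]
The last term of \eqref{split} therefore disappears after summation over $x$. We conclude that
\[
|\lambda|\,\rho(\lambda;H)\le\frac14+1+\frac1\pi+2<4
\]
almost everywhere. $\Box$

\section{Summary and discussion}

We have shown that, away from the origin, the density of states of a dilute matrix with symmetric unimodal weights is bounded uniformly from $p=1$ to $p=N$, for every pattern. The critical order $p\sim\log N$ found in \cite{Kh} for the norm has no counterpart for this bound.

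Theorem \ref{form} explains the difference. Since $\Phi(u,v)\le|v|^2$, it bounds the norm of $X$ after deletion of a set of vertices whose mean proportion is estimated independently of $N$. For Erd\H os--R\'enyi graphs, regularization of the norm by deleting vertices goes back to Feige and Ofek \cite{FO}. One exceptional vertex is enough to make the norm large, and ruling out all $N$ of them costs a factor $\log N$. For the density of states it suffices that such vertices be rare.

Theorem \ref{t2} has a known analogue for the deterministic approximation of the resolvent. Ajanki, Erd\H os and Kr\"uger \cite{AEK} proved that the solution of $-1/m_x=z+\sum_ys_{xy}m_y$ has normalized $\ell^2$ norm at most $2/|z|$. That equation describes the matrix only when the variances are small, and only on sufficiently large spectral scales. Inequality \eqref{main2} shows that a bound of the same form holds for the true mean density, for every $N$ and on all scales. Averaging over a Gaussian row has also been used recently by Han \cite{Ha} for non-Hermitian band matrices.

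The cancellation of $|t|$ in Lemma \ref{gauss} is special to complex entries, which is why the real case needs Sections 3 and 4. We do not know whether a scale-invariant bound such as \eqref{main2} holds for real matrices. We have not removed the factor involving $\log^*N$ from Theorem \ref{t3}, and we have not tried to optimize the powers of $|\lambda|^{-1}$.

Finally, suppose that $\E\,\sigma(\cdot\,;A)$ converges weakly to the semicircle law along a sequence of matrices satisfying Theorem \ref{t1} with fixed $\delta$ and $V$. The densities are uniformly bounded away from the origin, and the limit has no atom there. Hence $\E\,\sigma(I;A)$ converges to the semicircle measure of $I$ for every Borel set $I$. Pointwise convergence of the densities for arbitrary patterns does not follow from our bounds.

\end{document}
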